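\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cs}{\mathrm{csupp}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Rigidity and projective dimension]{Homological branching law for $(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$: rigidity and projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
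We classify up to isomorphism the indecomposable summands of irreducible representations of $\mathrm{GL}_{n+1}(F)$ restricted to $\mathrm{GL}_n(F)$, for $F$ a non-Archimedean local field. It follows that an irreducible representation is determined by its restriction, outside an explicit list of exceptions. We also compute the projective dimension of every summand for generic representations and for local components of discrete automorphic representations. In particular, we answer a question of D.~Prasad by determining the Bernstein blocks in which a restriction is projective.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a non-Archimedean local field and $G_n=\mathrm{GL}_n(F)$. Representations are smooth and complex. For $\pi\in\Irr(G_{n+1})$ and an inertial class $\fs$ of $G_n$, write $\pi_\fs$ for the corresponding Bernstein component of $\pi|_{G_n}$.

Chan \cite{Ch21} proved that the non-zero $\pi_\fs$ are indecomposable. He also proved that $\pi|_{G_n}$ is projective exactly when $\pi$ is essentially square-integrable or is a product of two cuspidal representations of equal degree. Such $\pi$ are called \emph{relatively projective}. They all restrict to the Gelfand--Graev representation $\Pi_n$ \cite{CS21,Ch21}, so restriction can forget everything about $\pi$. Prasad \cite[\S5]{Pr23} asks what the restriction looks like in general, and in particular for which $\fs$ the component $\pi_\fs$ is projective.

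Our first result says that restriction usually forgets nothing. The \emph{level} of a representation is the order of its highest Bernstein--Zelevinsky derivative. For an essentially square-integrable $\delta=\St([a,b]_\rho)$, let $e(\delta)$ be the degree of the cuspidal representation $\rho$.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\pi,\pi'\in\Irr(G_{n+1})$ be non-isomorphic. Then $\pi|_{G_n}\cong\pi'|_{G_n}$ if and only if
\begin{enumerate}
\item $\pi$ and $\pi'$ are both relatively projective, or
\item $\pi\cong\pi_1\times\delta$ and $\pi'\cong\pi_1\times\delta'$, where $\delta,\delta'$ are essentially square-integrable and $\pi_1$ has level at most $\min(e(\delta),e(\delta'))$.
\end{enumerate}
\end{theorem}

This is a consequence of a classification of the individual summands. Write $\pi=\langle\fm_0+\fm_1\rangle$ in Zelevinsky's classification, where $\fm_1$ consists of all the segments of length one. The representation $\sigma(\pi)=\langle\fm_1\rangle$ is generic, so it is a product of representations $\St(\Delta)$ with pairwise unlinked segments $\Delta$. We call these $\Delta$ the \emph{strings} of $\pi$. Let $\pi^{[i]}=\nu^{1/2}\pi^{(i)}$ be the shifted derivatives and $\pi^{[-]}$ the highest one. Put $D(\pi)=\sum_i[\pi^{[i]}]$ in the Grothendieck ring.

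We view inertial classes as formal sums of classes $[\rho]$ of cuspidal representations. By \cite[\S5.2]{Ch21}, $\pi_\fs\ne0$ exactly when $\fs=\fs(\pi^{[-]})+\ft$ for some $\ft\geq0$, where $\fs(\cdot)$ denotes the inertial class. A segment $[a,b]_\rho$ is \emph{$\ft$-short} if $b-a+1$ is less than the multiplicity $\ft(\rho)$ of $[\rho]$ in $\ft$. Otherwise it is \emph{$\ft$-long}.

\begin{theorem}[Classification of summands]\label{thm:block}
Let $\pi,\pi'\in\Irr(G_{n+1})$, and let $\fs=\fs(\pi^{[-]})+\ft$ be an inertial class of $G_n$. Then $\pi_\fs\cong\pi'_\fs$ if and only if the following hold:
\begin{enumerate}
\item $\pi^{[-]}\cong\pi'^{[-]}$;
\item $\pi$ and $\pi'$ have the same $\ft$-short strings, with multiplicities;
\item every irreducible representation of inertial class $\le\fs$ has the same multiplicity in $D(\pi\times\sigma(\pi'))$ as in $D(\pi'\times\sigma(\pi))$.
\end{enumerate}
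\end{theorem}

Generic representations and unitary representations have the form $\langle\fm_0\rangle\times\sigma(\pi)$ \cite{Ta86}. For them, (3) follows from (1). In general it does not, as Section \ref{s:rigid} shows.

The second part of the paper measures the failure of projectivity. The projective dimension $\pd\pi_\fs$ is the largest $i$ such that $\mathrm{Ext}^i_{G_n}(\pi,\omega)\ne0$ for some irreducible $\omega$ of class $\fs$. Let $\Sp(\Delta,m)$ be the Speh representation with Langlands multisegment $\{\Delta,\nu\Delta,\dots,\nu^{m-1}\Delta\}$. Every generic or unitary irreducible representation is a product of these.

\begin{theorem}[Projective dimension]\label{thm:pd}
Let $\pi=\Sp(\Delta_1,m_1)\times\dots\times\Sp(\Delta_r,m_r)$ be an irreducible representation of $G_{n+1}$, where $\Delta_i=[a_i,b_i]_{\rho_i}$ has length $l_i$. Let $\fs=\fs(\pi^{[-]})+\ft$, and put
\[
k(\pi,\ft)=\max\Big\{\sum_{i\in S}l_i\ :\ S\subset\{1,\dots,r\},\ \sum_{i\in S}(l_i+m_i)[\rho_i]\le\ft\Big\}.
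\]
Then
\[
\pd\pi_\fs\ \ge\ \sum_i l_i(m_i-1)+k(\pi,\ft).
\]
Equality holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\pi$ is generic;
\item[(b)] any two $\Delta_i$ on the same cuspidal line are nested;
\item[(c)] $k(\pi,\ft)=0$.
\end{enumerate}
\end{theorem}

Case (b) contains the local components of discrete automorphic representations. Indeed, by \cite{MW89,Ta86} their segments $\Delta_i$ on a common line are unlinked and have centers less than $1$ apart. The sum $\sum l_i(m_i-1)$ is the codimension of the support of $\pi_\fs$. So for every unitary $\pi$, the component $\pi_\fs$ is Cohen--Macaulay over the Bernstein center if and only if $k(\pi,\ft)=0$. We do not know whether equality in Theorem \ref{thm:pd} holds for all unitary $\pi$.

\begin{corollary}\label{cor:proj}
Let $\pi\in\Irr(G_{n+1})$ with $\pi_\fs\neq0$. Then $\pi_\fs$ is projective if and only if $\pi$ is generic and has no $\fs$-short string.
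\end{corollary}

\subsection{Earlier work and methods}
The homological study of branching laws was initiated in \cite{Pr18}. Chan and Savin \cite{CS21} proved the vanishing of higher Ext-groups for generic pairs, and Chan \cite{Ch23} extended it to standard modules. For recent non-vanishing results see \cite{CQ26}. Projectivity is characterized in \cite{CS21,Ch21} by the absence of non-generic quotients, and a sufficient condition on cuspidal supports is given in \cite[\S5]{Pr23}.

The irreducible quotients of $\pi|_{G_n}$ are determined in \cite{Ch22b}. They do not determine the restriction. For distinct unitary characters $\chi_1,\chi_2$, the representations $\chi_1\times\chi_1\times\chi_2$ and $\chi_1\times\chi_2\times\chi_2$ have the same irreducible $G_2$-quotients \cite{Pr93}. Their restrictions are not isomorphic, by Theorem \ref{thm:rigid}.

The difficulty in Theorem \ref{thm:block} is that a $G_n$-isomorphism need not respect the Bernstein--Zelevinsky filtration. We realize $\pi_\fs$ as a lattice in the generic fiber of its bottom layer, and show that the failure is measured by a rational function of one variable. Multiplying $\pi$ by long Steinberg representations cancels this function without changing the isomorphism class of the lattice. The derivatives can then be compared. For the converse we map both lattices into a third one. The asymmetry theorem of \cite{Ch21} and the multiplicity one theorem of \cite{Ch23} force both cokernels to vanish. Theorem \ref{thm:pd} comes from a resolution of Bernstein--Gelfand--Gelfand type, of the kind used for ladder representations in \cite{BC15}.

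The simultaneous use of left and right filtrations is taken from \cite{CS21,Ch21,Ch23}. Changing the corank by an auxiliary cuspidal representation is taken from \cite{GGP12,Ch22a}.

\subsection{Organization of the paper}
Section \ref{s:prelim} recalls the results we use. Section \ref{s:corank} sets up restriction in arbitrary corank, and Section \ref{s:lattice} studies the resulting lattices. Theorems \ref{thm:block}, \ref{thm:rigid} and \ref{thm:pd} are proved in Sections \ref{s:block}, \ref{s:rigid} and \ref{s:pd} respectively.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
We write $\nu=|\det|_F$, and $n(\pi)=n$ for a representation of $G_n$. Cuspidal representations are irreducible. The \emph{line} of a cuspidal $\rho$ is $\{\nu^c\rho:c\in\mathbb Z\}$. The segment $[a,b]_\rho=\{\nu^a\rho,\dots,\nu^b\rho\}$ has length $b-a+1$, and we often omit $\rho$. The representations $\langle\Delta\rangle$ and $\St(\Delta)$ are the irreducible submodule and quotient of $\nu^a\rho\times\dots\times\nu^b\rho$.

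Order a multisegment $\fm$ so that no segment precedes a later one. Then $\langle\fm\rangle$ is the socle of $\zeta(\fm)=\prod\langle\Delta\rangle$, and $\St(\fm)$ is the cosocle of the standard module $\lambda(\fm)=\prod\St(\Delta)$. A \emph{ladder} is a multisegment on one line with strictly increasing beginnings and ends. The Speh representations are also the $\langle\fm\rangle$ for which $\fm$ consists of consecutive translates of one segment.

The involution $\theta(g)={}^tg^{-1}$ reverses products and sends an irreducible representation to its contragredient.

The set $[\kappa]$ of unramified twists of a cuspidal $\kappa$ is a variety isomorphic to $\mathbb C^\times$. For an inertial class $\fs$, let $|\fs|$ be its number of terms and $n(\fs)$ its degree. The Grothendieck ring $\mathcal R$ of finite length representations of all $G_n$ is the polynomial ring in the classes $z_\Delta=[\langle\Delta\rangle]$ \cite{Ze80}. It is graded by inertial classes. We write $x\equiv_\fs y$ if $x$ and $y$ agree in all degrees $\le\fs$. Elements with constant term $1$ are invertible modulo this congruence.

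\subsection{Derivatives}
Put ${}^{[i]}\pi=\theta((\theta\pi)^{[i]})$. By \cite{BZ77,Ze80}, $D$ is a ring endomorphism of $\mathcal R$, and
\[
D(z_{[a,b]})=z_{[a+\frac12,b-\frac12]}+z_{[a+\frac12,b+\frac12]},\qquad D(\St[a,b])=\sum_{j=a}^{b+1}\St[j+\hf,b+\hf].
\]
Moreover $\langle\fm\rangle^{[-]}=\langle\fm^{[-]}\rangle$, where $\fm^{[-]}$ is obtained by replacing each $[a,b]$ by $[a+\hf,b-\hf]$. So an irreducible representation is determined by its highest derivative and its cuspidal support. Comparison with $\zeta(\fm)$ gives the following, for any product $\pi$ of irreducible representations:
\begin{equation}\label{eq:supp}
\cs(\eta)\supset\cs(\pi^{[-]})\quad\text{for every constituent $\eta$ of $D(\pi)$.}
\end{equation}

\subsection{Bernstein center}
The center $\fZ_\fs$ of the block of $\fs$ is the ring of functions on the variety of cuspidal supports $\xi$ of type $\fs$ \cite{BD84}. It is a tensor product of rings of symmetric Laurent polynomials, hence regular and factorial of dimension $|\fs|$. The center acts on parabolically induced representations and on Jacquet modules through the finite map $(\xi_1,\xi_2)\mapsto\xi_1+\xi_2$. When we treat a finitely generated representation $M$ as a finite $\fZ_\fs$-module, we mean $M^K$ for a sufficiently small principal congruence subgroup $K$. We write $M_\xi$ for the localization at $\xi$.

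The block is the module category of a tensor product $\mathcal H_\fs$ of Iwahori--Hecke algebras of general linear groups \cite{BK99}. This algebra is free of finite rank over $\fZ_\fs$ and has global dimension $|\fs|$. The component $\Pi_\fs$ of the Gelfand--Graev representation is induced from the sign character of the finite Hecke algebra \cite{CS19}, \cite[\S4.1]{Ch21}. So it is finitely generated and projective, and its fiber at a general point $\{\kappa_1,\dots,\kappa_k\}$ is $\kappa_1\times\dots\times\kappa_k$.

\subsection{Known results}

\begin{theorem}[Chan]\label{thm:chan}
Let $\pi\in\Irr(G_{n+1})$.
\begin{enumerate}
\item Two non-zero submodules of $\pi_\fs$ always intersect non-trivially \cite[Theorem 1.3]{Ch21}.
\item If $i$ is not the level of $\pi$, then $\pi^{[i]}$ and ${}^{[i]}\pi$ have no common irreducible quotient \cite[Theorem 1.5]{Ch21}.
\item $\dim\Hom_{G_n}(\pi,\lambda^\vee)\le1$ for every standard module $\lambda$ of $G_n$ \cite[Theorem 1.1]{Ch23}.
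\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item $\langle\fm+\fn\rangle$ is a constituent of $\langle\fm\rangle\times\langle\fn\rangle$ \cite{Ze80}.
\item Let $u$ be a Speh representation, for example $\St(\Delta)$, and let $\omega$ be irreducible. If every element of $\cs(\omega)$ on the line of $u$ occurs in $\cs(u)$, then $u\times\omega\cong\omega\times u$ is irreducible \cite{LM16}.
\item $\langle[p,q]_\rho\rangle\times\St([a,b]_\rho)$ is reducible if and only if $a=q+1$ or $b=p-1$ \cite{BLM13}.
\item For a ladder $\fn=\{[a_i,b_i]\}_{i=1}^r$, the element $D(\St(\fn))$ is the sum of the $\nu^{1/2}\St(\{[a_i',b_i]\})$ with $a_i\le a_i'\le b_i+1$ for all $i$ and $a_i'<a_{i+1}$ for $i<r$ \cite[Theorem 14]{LM14}.
\end{enumerate}
\end{lemma}

\section{Restriction in arbitrary corank}\label{s:corank}

\subsection{The functors $R_\fs$}
Let $P_N\subset G_N$ be the mirabolic subgroup, $U_N$ the upper unitriangular subgroup, and $\Phi^\pm,\Psi^\pm$ the functors of \cite{BZ77}. For $\pi$ of finite length, $N=n(\pi)$ and $m<N$, put
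\[
\pi_{(m)}=(\Phi^-)^{N-1-m}(\pi|_{P_N}),\qquad R_m(\pi)=\pi_{(m)}|_{G_m}.
\]
The subrepresentations $F_p=(\Phi^+)^{m-p}\pi_{(p)}$, $0\le p\le m$, form the Bernstein--Zelevinsky filtration of $R_m(\pi)$. Its layers are
\begin{equation}\label{eq:bz}
F_p/F_{p-1}\cong\pi^{[N-p]}\times\Pi_{m-p}.
\end{equation}
If $m<n(\pi_2)$, then by \cite[4.13]{BZ77} the representation $R_m(\pi_1\times\pi_2)$ has a filtration with layers
\begin{equation}\label{eq:leib}
\pi_1^{[n(\pi_1)-p]}\times R_{m-p}(\pi_2).
\end{equation}

Call a cuspidal representation \emph{auxiliary} if its inertial class differs from those of all other cuspidal representations under discussion. For any inertial class $\fs$, define
\[
R_\fs(\pi)=R_{n(\fs)}(\pi\times\kappa_0)_\fs,
\]
where $\kappa_0$ is auxiliary of degree greater than $n(\fs)$. Auxiliary factors commute naturally with the other factors, and by \eqref{eq:leib} an auxiliary factor on the left can be dropped. Hence $R_\fs$ does not depend on $\kappa_0$, and $R_\fs(\pi)=\pi_\fs$ when $n(\pi)=n(\fs)+1$.

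The functor $R_\fs$ is exact, and it inherits the filtrations \eqref{eq:bz} and \eqref{eq:leib} with no condition on degrees. The \emph{top layer} of $R_\fs(\pi)$ is $(\pi^{[n(\pi)-n(\fs)]})_\fs$. We omit the subscript $\fs$ when localizing at a point $\xi$.

\subsection{The open cell}
Let $\kappa$ be cuspidal of degree $e$, and put $m=n(\fs)+e$. Let $Q_e\subset G_m$ be the standard parabolic subgroup with Levi factor $G_{m-e}\times G_e$. Let $Q_e^-$ be its opposite and $N_e^-$ the radical of $Q_e^-$. For a representation of class $\fs+[\kappa]$, let $r_\kappa$ denote the component of type $\fs\boxtimes[\kappa]$ of its Jacquet module along $N_e^-$.

The representation $F_{m-e}$ of $G_m$ is compactly induced from $G_{m-e}U_m\subset Q_e$. By induction in stages, $F_{m-e}=\mathrm{Ind}_{Q_e}^{G_m}Y$, where $Y$ is a representation of $Q_e$ whose restriction to the Levi factor is $R_{m-e}(\pi)\boxtimes\Pi_e$. Consider the functions supported on the open set $Q_eN_e^-$. Integration over $N_e^-$ identifies their Jacquet module with this restriction of $Y$. We obtain an embedding
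\[
\iota:R_\fs(\pi)\boxtimes\Pi_{[\kappa]}\hookrightarrow r_\kappa R_{\fs+[\kappa]}(\pi).
\]
Denote its image by $O_\kappa(\pi)$. The construction applies to any representation of $P_{m-e+1}$ in place of $\pi_{(m-e)}$, and it is natural and exact in that representation.

\begin{lemma}\label{lem:cell}
\begin{enumerate}
\item As a $\fZ_{[\kappa]}$-module, the cokernel of $\iota$ is supported on the finite set of cuspidal representations occurring in $\nu^{1/2}\pi$.
\item A homomorphism $f:R_\fs(\pi)\to\omega$ factors through the top layer if and only if $r_\kappa(f)$ vanishes on $O_\kappa(\pi)$ for every $[\kappa]\le\fs$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a layer $\eta\times\Pi_j$ of \eqref{eq:bz}. As $\kappa$ is cuspidal, the geometric lemma gives at most two pieces for $r_\kappa(\eta\times\Pi_j)$. One is a quotient, on which $G_e$ acts through a Jacquet module of $\eta$. The other exists for $j\ge e$ and comes from the functions supported on $Q_jQ_e^-$. We call it the open piece. In the Jacquet module of $\Pi_j$ only the open $U_j$-orbit contributes \cite{BH03}, \cite[\S4.4]{Ch21}. So the open piece already comes from the functions supported on $U_mQ_e^-=Q_eN_e^-$. It is therefore the image of $\iota$ for this layer. This proves (1).

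If $f$ vanishes on $F_{m-1}$, where now $m=n(\fs)$, then $r_\kappa(f)$ vanishes on $O_\kappa(\pi)$. Otherwise take $p<m$ minimal with $f(F_p)\ne0$. Then $f$ induces a non-zero map on a layer $\eta\times\Pi_j$ with $j\ge1$. By second adjointness \cite{BK15}, the functions supported on $Q_jQ_j^-$ give a non-zero map $\eta\boxtimes\Pi_j\to\omega_{N_j^-}$. It stays non-zero after applying some $r_\kappa$ to the factor $G_j$. Since $Q_jQ_j^-\subset Q_jQ_e^-$, the map $r_\kappa(f)$ is non-zero on the open piece of the layer. Hence it is non-zero on $O_\kappa(\pi)$.
\end{proof}

\begin{lemma}\label{lem:slice}
\begin{enumerate}
\item If $R_\fs(\pi)\cong R_\fs(\pi')$, then $R_{\fs'}(\pi)\cong R_{\fs'}(\pi')$ for all $\fs'\le\fs$.
\item For auxiliary $\kappa_0,\kappa$ of suitable degrees, $R_\fs(\pi)\times\Pi_{[\kappa]}$ is a Bernstein component of the corank one restriction of $\pi\times\kappa_0$.
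\item There is an isomorphism $\theta R_\fs(\pi)\cong R_{\theta\fs}(\theta\pi)$ compatible with subquotients of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cell}(1), the fiber of $r_\kappa R_{\fs+[\kappa]}(\pi)$ at a general $\kappa'\in[\kappa]$ is $R_\fs(\pi)\boxtimes\kappa'$. This gives (1).

If $\kappa$ is auxiliary, $\iota$ is an isomorphism. Also parabolic induction from the block $\fs\boxtimes[\kappa]$ is an equivalence, and the Jacquet functors along both opposite radicals are inverse to it. Taking $n(\kappa)=n(\pi)+n(\kappa_0)-1-n(\fs)>0$ gives (2). The involution $\theta$ commutes with corank one restriction and exchanges these two Jacquet functors. Taking the fiber at $\kappa$ gives (3).
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\xi$ be a cuspidal support and let $\pi$ have finite length.
\begin{enumerate}
\item Let $X=\St(\fn)$, where $\fn$ is a ladder with consecutive beginnings and largest end $\nu^{c'}\rho$. If $\nu^{c'+1/2}\rho\notin\xi$, then $R(X\times\pi)_\xi\cong(X^{[-]}\times R(\pi))_\xi$. In particular $R(\St[a,c']\times\pi)_\xi\cong R(\pi)_\xi$.
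\item If $\nu^{c-1/2}\rho\notin\xi$, then $R(\pi\times\St([c,b]_\rho))_\xi\cong R(\pi)_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:known}(4), every shifted derivative of $X$ other than the highest involves $\nu^{c'+1/2}\rho$. The corresponding layers of \eqref{eq:leib} vanish at $\xi$. This gives (1), and (2) follows by applying $\theta$.
\end{proof}

\section{Lattices}\label{s:lattice}

\subsection{Restrictions as lattices}
Fix an irreducible $\tau$, and let $\fs=\fs(\tau)+\ft$. The map $\xi\mapsto\cs(\tau)+\xi$ induces a homomorphism $\fZ_\fs\to\fZ_\ft$. It is surjective, because $\fZ_\ft$ is generated by power sums. Put
\[
\Lambda_\ft=\tau\times\Pi_\ft,\qquad V_\ft=\Lambda_\ft\otimes_{\fZ_\ft}\mathrm{Frac}(\fZ_\ft).
\]
A \emph{lattice} is a representation isomorphic to a finitely generated subrepresentation of $V_\ft$ which spans $V_\ft$.

A \emph{$\tau$-product} is a product $X$, in any order, of one irreducible representation with highest shifted derivative $\tau$ and finitely many $\St(\Delta)$. For such $X$, put $M_\ft(X)=R_{\fs(\tau)+\ft}(X)$, and let $D_\ft(X)$ be the part of $D(X)$ of degree $\fs(\tau)+\ft$. The bottom layer of $M_\ft(X)$ is $\Lambda_\ft$. By \eqref{eq:supp} the other layers are $\eta\times\Pi_{\ft-\fu}$ with $0<\fu\le\ft$ and $[\eta]=D_\fu(X)$. They have support of dimension $|\ft|-|\fu|$. When $M_\ft(X)$ is a lattice, we embed it in $V_\ft$ by extending the identity of $\Lambda_\ft$.

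\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item The endomorphism ring of $V_\ft$ is $\mathrm{Frac}(\fZ_\ft)$, and that of a lattice is $\fZ_\ft$.
\item If $\pi$ is irreducible and $\pi^{[-]}\cong\tau$, then $M_\ft(\pi)$ is a lattice.
\item Let $M$ be a lattice and let $M'$ be finitely generated of class $\fs$. If $M'_\xi\cong M_\xi$ for all $\xi$, then $M'\cong M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\Lambda_\ft$ is projective over $\fZ_\ft$, and its fibers over a dense set are irreducible. An endomorphism is scalar on these fibers, so it lies in $\fZ_\ft$. Clearing denominators gives the claim for $V_\ft$. The claim for lattices follows because $\fZ_\ft$ is integrally closed.

(2) By Theorem \ref{thm:chan}(1) and Lemma \ref{lem:slice}(2), every non-zero submodule of $M=M_\ft(\pi)$ meets $\Lambda_\ft$. So its support has dimension $|\ft|$. If $z\in\fZ_\fs$ kills $\Lambda_\ft$, then $zM$ is a quotient of $M/\Lambda_\ft$, and hence is zero. Thus $M$ is a $\fZ_\ft$-module. It is torsion-free for the same reason, and $M/\Lambda_\ft$ is torsion.

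(3) By (1), $\Hom(M,M')$ is a locally free $\fZ_\ft$-module of rank one. It is free because $\fZ_\ft$ is factorial. A generator is an isomorphism at every $\xi$.
\end{proof}

\subsection{Long Steinberg factors}

\begin{proposition}\label{prop:long}
Let $Y$ be a $\tau$-product such that $M_\ft(Y)$ is a lattice. Let $[a,b]_\rho$ be $\ft$-long, and put $\delta=\St[a,b]$.
\begin{enumerate}
\item If the part of $\cs(Y)$ on the line of $\delta$ lies in $[a,\infty)$, then $M_\ft(Y\times\delta)\cong M_\ft(Y)$.
\item If that part lies in $(-\infty,b]$, then $M_\ft(\delta\times Y)\cong M_\ft(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) follows from (1) by $\theta$. By Lemma \ref{lem:lattice}(3) it suffices to prove (1) at a point $\xi$. Choose $c\ll0\ll c'$, depending on $\xi$. There is an exact sequence \cite{Ze80}
\[
0\to\delta\times\St[c,c']\to\St[a,c']\times\St[c,b]\to W\to0,
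\]
where $W=\St(\{[c,b],[a,c']\})$. By Lemma \ref{lem:known}(4), $W^{[-]}=\St[a-\hf,b+\hf]$. This segment has length greater than $\ft(\rho)$, so $R_\fs(Y\times W)=0$ by \eqref{eq:supp}. Therefore
\begin{align*}
R(Y\times\delta)_\xi&\cong R(Y\times\delta\times\St[c,c'])_\xi\cong R(Y\times\St[a,c']\times\St[c,b])_\xi\\
&\cong R(Y\times\St[a,c'])_\xi\cong R(\St[a,c']\times Y)_\xi\cong R(Y)_\xi .
\end{align*}
The first, third and fifth isomorphisms come from Lemma \ref{lem:tail}. The fourth comes from Lemma \ref{lem:known}(2), applied to each factor of $Y$.
\end{proof}

\subsection{Isomorphisms of lattices}

\begin{proposition}\label{prop:compare}
Let $X,X'$ be $\tau$-products such that $M_\fu(X)$ and $M_\fu(X')$ are isomorphic lattices for all $\fu\le\ft$.
\begin{enumerate}
\item On each class $[\kappa]\le\ft$ there is a rational function $h\neq0$, unique up to a unit, with
\[
D_{[\kappa]}(X)-D_{[\kappa]}(X')=\sum_{\kappa'\in[\kappa]}\mathrm{ord}_{\kappa'}(h)\,[\tau\times\kappa'].
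\]
\item Every isomorphism $M_\ft(X)\to M_\ft(X')$ carries $O_\kappa(X)$ onto $h\cdot O_\kappa(X')$. Here $h$ acts on $r_\kappa V_\ft$ through the second factor of the Levi subgroup.
\item If $D_{[\kappa]}(X)=D_{[\kappa]}(X')$ for all $[\kappa]\le\ft$, then $D(X)\equiv_\fs D(X')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lattice}(1), an isomorphism $M_\fu(X)\to M_\fu(X')$ is multiplication by some $h_\fu\in\mathrm{Frac}(\fZ_\fu)$. Take $h=h_{[\kappa]}$. The class of $M_{[\kappa]}(X)/\Lambda_{[\kappa]}$ is $D_{[\kappa]}(X)$, and likewise for $X'$. Their difference is the index of $h\Lambda_{[\kappa]}$ in $\Lambda_{[\kappa]}$, taken in $\mathcal R$. This is (1).

We claim that, up to a unit,
\begin{equation}\label{eq:factor}
h_\fu(\{\kappa_1,\dots,\kappa_k\})=h(\kappa_1)\cdots h(\kappa_k).
\end{equation}
Let $\mathfrak p\subset\fZ_\fu$ be a prime of height one, and let $\ell_{\mathfrak p}$ denote length at $\mathfrak p$. Then
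\[
\ell_{\mathfrak p}(M_\fu(X)/\Lambda_\fu)-\ell_{\mathfrak p}(M_\fu(X')/\Lambda_\fu)=\mathrm{ord}_{\mathfrak p}(h_\fu)\,\mathrm{rank}\,\Lambda_\fu .
\]
Only the layers with support of codimension one contribute on the left. By (1), the left side equals
\[
\sum_{\kappa'}\mathrm{ord}_{\kappa'}(h)\,\ell_{\mathfrak p}(\tau\times\kappa'\times\Pi_{\fu-[\kappa']}).
\]
The last length is $\mathrm{rank}\,\Lambda_\fu$ if $\mathfrak p$ is the divisor of multisets containing $\kappa'$, and is zero otherwise. So the two sides of \eqref{eq:factor} have the same divisor, which proves the claim.

On $\Lambda_{\ft-[\kappa]}\boxtimes\Pi_{[\kappa]}$, the map $\iota$ depends only on $\tau$, by naturality. After extending scalars to the fraction field of $\fZ_{\ft-[\kappa]}\otimes\fZ_{[\kappa]}$, the maps $\iota$ for $X$ and $X'$ therefore coincide. By \eqref{eq:factor}, $h_\ft$ acts on $r_\kappa V_\ft$ as $h_{\ft-[\kappa]}\otimes h$, up to a unit. Hence
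\[
h_\ft\,O_\kappa(X)=\iota\big(h_{\ft-[\kappa]}M_{\ft-[\kappa]}(X)\boxtimes h\,\Pi_{[\kappa]}\big)=h\cdot O_\kappa(X').
\]
This is (2).

In (3) we may take $h=1$. By (2) and Lemma \ref{lem:cell}(2), the top layers of $M_\fu(X)$ and $M_\fu(X')$ are then isomorphic for every $\fu\le\ft$.
\end{proof}

\section{Classification of Bernstein components}\label{s:block}

For a cuspidal $\kappa$, define the formal series
\[
g_\kappa=\sum_{j\ge0}[\St([1-j,0]_\kappa)]=1+z_\kappa+\cdots.
\]
For $\Delta=[a,b]_\rho$ put $\kappa(\Delta)=\nu^{b+1/2}\rho$. Then
\begin{equation}\label{eq:g}
D(\St(\Delta))/g_{\kappa(\Delta)}=1-[\St[a-\hf,b+\hf]]+\text{terms of higher degree}.
\end{equation}
In particular $D(\St(\Delta))\equiv_\ft g_{\kappa(\Delta)}$ when $\Delta$ is $\ft$-long.

\subsection{Two lemmas}
Give $z_\Delta$ the \emph{weight} $l(l-1)/2$, where $l$ is the length of $\Delta$. Write $z^\fn=\prod_{\Delta\in\fn}z_\Delta$. Let $\varepsilon$ be the ring homomorphism taking the part of weight zero. Thus $\varepsilon(\St(\Delta))=\prod_{\kappa\in\Delta}z_\kappa$.

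\begin{lemma}\label{lem:lead}
For $\pi=\langle\fm\rangle$, the part of lowest weight of $D(\pi)$ is $z^{\fm^{[-]}}\varepsilon(D(\sigma(\pi)))$.
\end{lemma}

\begin{proof}
A union-intersection operation strictly increases the weight. So $[\langle\fn\rangle]$ is $z^\fn$ plus terms of larger weight \cite[\S7]{Ze80}. Let $w$ be the weight of $z^{\fm^{[-]}}$. All monomials of $D(\zeta(\fm))$ have weight at least $w$, and hence so do those of $D(\pi)$. Let $I(\fm)$ be the part of $D(\pi)$ of weight $w$. Its coefficients are multiplicities of irreducible representations in $D(\pi)$. By Lemma \ref{lem:known}(1),
\[
I(\fm'+\fm'')\le I(\fm')I(\fm'')
\]
coefficientwise. Equality holds when $\langle\fm'\rangle\times\langle\fm''\rangle$ is irreducible.

If $\fn$ has no segment of length one, splitting it into its segments gives $I(\fn)\le z^{\fn^{[-]}}$. The highest derivative gives equality. Write $\fm=\fm_0+\fm_1$ as in the introduction. Then $I(\fm)\le I(\fm_0)I(\fm_1)$, and $I(\fm_1)=\varepsilon(D(\sigma(\pi)))$.

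For the opposite inequality, choose on each line an interval containing the part of $\cs(\pi)$ on that line. For each $\Delta\in\fm_0$, take all other translates of $\Delta$ inside the interval. Let $\fn$ be the multisegment of all these translates. Then $\fm_0+\fn$ is a sum of Speh multisegments, each filling its interval. By Lemma \ref{lem:known}(2), $\langle\fm+\fn\rangle$ is the product of these Speh representations and $\langle\fm_1\rangle$. So
\[
I(\fn)I(\fm_0)I(\fm_1)=I(\fm+\fn)\le I(\fn)I(\fm).
\]
Now cancel the monomial $I(\fn)$.
\end{proof}

The next lemma uses extremal words, as in \cite{KR11}.

\begin{lemma}\label{lem:word}
Let $\Omega,\Omega'$ be non-zero representations of finite length with $[\Omega]=[\Omega']$. There is a standard module $\lambda$ such that both admit a non-zero map to $\lambda^\vee$.
\end{lemma}

\begin{proof}
Order the relevant lines in some way, and order each line by increasing exponent. A \emph{word} of a representation is a sequence of cuspidal representations whose tensor product is a constituent of a standard Jacquet module. We order words lexicographically. The only word of $\St(\Delta)$ is $\Delta$ in decreasing order.

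List a multisegment $\fn$ as $\Delta_1,\dots,\Delta_r$ by increasing ends, with longer segments first when the ends agree. Then $J(\fn)=\St(\Delta_1)\times\dots\times\St(\Delta_r)$ is the dual of a standard module and contains $\St(\fn)$. Its words are the shuffles of the words of the $\St(\Delta_i)$. The least shuffle is the concatenation $w(\fn)$. By Frobenius reciprocity, $w(\fn)$ is also the least word of $\St(\fn)$.

So the least word of $\Omega$ and of $\Omega'$ is $w(\fn)$ for some $\fn$. Consider the summand of the Jacquet module of $\Omega$ with cuspidal support $(\Delta_1,\dots,\Delta_r)$. It is non-zero. Any constituent other than $\boxtimes_i\St(\Delta_i)$ would give a smaller word. Hence it has $\boxtimes_i\St(\Delta_i)$ as a quotient, and $\Hom(\Omega,J(\fn))\ne0$. The same argument applies to $\Omega'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:block}: necessity}
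Suppose $\pi_\fs\cong\pi'_\fs$. By Lemma \ref{lem:slice}(1), $R_{\fs'}(\pi)\cong R_{\fs'}(\pi')$ for all $\fs'\le\fs$. Put $\tau=\pi^{[-]}$. The least $\fs'$ with $R_{\fs'}(\pi)\ne0$ is $\fs(\tau)$, and $R_{\fs(\tau)}(\pi)=\tau$. This gives (1).

By Proposition \ref{prop:compare}(1), there are integers $n_\kappa$, almost all zero, such that
\[
D_{[\rho]}(\pi)-D_{[\rho]}(\pi')=\sum_{\kappa\in[\rho]}n_\kappa[\tau\times\kappa]\qquad([\rho]\le\ft).
\]
If $n_\kappa<0$, multiply $\pi$ on the right by $-n_\kappa$ copies of $\St(\Delta)$ with $\kappa(\Delta)=\kappa$. If $n_\kappa>0$, multiply $\pi'$ in the same way by $n_\kappa$ copies. On each line, let all these $\Delta$ have a common beginning far to the left. By Proposition \ref{prop:long}, the isomorphism classes of the lattices do not change. Proposition \ref{prop:compare}(3) applies to the two products and gives
\begin{equation}\label{eq:cong}
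D(\pi)\equiv_\fs D(\pi')\prod_\kappa g_\kappa^{n_\kappa}.
\end{equation}
Put $\sigma=\sigma(\pi)$ and $\sigma'=\sigma(\pi')$. Taking parts of lowest weight, Lemma \ref{lem:lead} gives
\[
\varepsilon(D(\sigma))\equiv_\ft\varepsilon(D(\sigma'))\prod_\kappa\varepsilon(g_\kappa)^{n_\kappa}.
\]
Compare the linear terms. For $[\kappa]\le\ft$, they show that $n_\kappa$ is the number of strings of $\pi$ with $\kappa(\Delta)=\kappa$, minus the same number for $\pi'$. Put $f_\Delta=\varepsilon(D(\St(\Delta))/g_{\kappa(\Delta)})$. Then the product of the $f_\Delta$ over the short strings of $\pi$ is congruent to the product over the short strings of $\pi'$.

Cancel the common strings. Suppose some remain, and let $[a,b]$ be a shortest one. Since it is short, the monomial $z_{a-1/2}\cdots z_{b+1/2}$ has degree $\le\ft$. By \eqref{eq:g} it occurs on exactly one side, a contradiction. This proves (2).

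It follows that $D(\sigma)\equiv_\ft D(\sigma')\prod g_\kappa^{n_\kappa}$. Together with \eqref{eq:cong}, this gives (3). \qed

\subsection{Proof of Theorem \ref{thm:block}: sufficiency}
Assume (1)--(3), and put $\tau=\pi^{[-]}$. By (1), $\pi$ and $\pi'$ have the same $\fm_0$. Fix a base point on each line that meets their supports. An expression such as $[a,L]$ refers to the line of $a$.

\medskip\noindent{\bf Step 1: A third representation.}
Let $A$ and $B$ be the multisets of beginnings and of ends of the long strings of $\pi$. Define $A'$ and $B'$ in the same way for $\pi'$. Choose integers $0\ll L<L_1<L_2$. Let $\pi^\circ$ be the irreducible representation whose Zelevinsky multisegment consists of $\fm_0$ and of one segment of length one for each element of each of the following:
\begin{itemize}
\item the short strings of $\pi$;
\item the segments $[a,L]$ for $a\in A\cap A'$;
\item the segments $[-L,b]$ for $b\in B\cap B'$.
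\end{itemize}
Put
\[
X=\prod_{a\in A\setminus A'}\St[a,L_1]\ \times\ \pi^\circ\ \times\prod_{b\in B\setminus B'}\St[-L_1,b].
\]
Define $X'$ in the same way from $A'\setminus A$, $B'\setminus B$ and $L_2$.

Exactly one constituent of $X$ has maximal level, and its highest derivative is $\tau$. To identify it, use the equality of multisets $[a,y]+[-x,b]=[a,b]+[-x,y]$. It shows that $\cs(X)=\cs(\pi)+\cs(\beta)$, where $\beta$ is a product of representations $\St(\Delta)$ whose segments contain $[-L,L]$ and are nested on each line. These segments have one end $L$ for each $a\in A\cap A'$, and one end $L_1$ for each $a\in A\setminus A'$. By Lemma \ref{lem:known}(2), $\pi\times\beta$ is irreducible. So it is the constituent of maximal level. We obtain $\pi'\times\beta'$ in $X'$ in the same way. By Proposition \ref{prop:long}, for all $\fu\le\ft$,
\begin{equation}\label{eq:isos}
\begin{gathered}
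M_\fu(X)\cong M_\fu(\pi^\circ)\cong M_\fu(X'),\\
M_\fu(\pi\times\beta)\cong M_\fu(\pi),\qquad M_\fu(\pi'\times\beta')\cong M_\fu(\pi').
\end{gathered}
\end{equation}
It remains to show that $R_\fs$ kills the other constituents of $X$ and $X'$.

\medskip\noindent{\bf Step 2: Two quotients with the same class.}
Let $\gamma$ be the product of the $D(\St(\Delta))$ over the Steinberg factors of $X$. Put $E=\gamma^{-1}(D(X)-D(\pi\times\beta))$. By \eqref{eq:g},
\[
E\equiv_\fs D(\pi^\circ)-\frac{D(\pi)}{\prod_{b\in B}g_{b+1/2}}\prod_{b\in B\cap B'}g_{b+1/2}\prod_{a\in A\cap A'}g_{L+1/2}.
\]
By (2) and (3), the right side does not change modulo $\equiv_\fs$ when $\pi$ and $\pi'$ are exchanged. So $E\equiv_\fs E'$, where $E'$ is defined from $X'$. If $E\equiv_\fs0$, we are done by \eqref{eq:bz}.

Suppose not, and let $\fs(\tau)+\fu\le\fs$ be a minimal degree in which $E\neq0$. Then $\fu\ne0$. In this degree $D(X)-D(\pi\times\beta)$ agrees with $E$, and in lower degrees it vanishes. Hence $R_{\fs(\tau)+\fu}$ takes every other constituent of $X$ to a representation of finite length, and the functors of lower degree kill it.

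Choose $X_1\subset X_2\subset X$ with $X_2/X_1\cong\pi\times\beta$. The lattice $M_\fu(X)$ has no non-zero submodule of finite length, so $R_{\fs(\tau)+\fu}(X_1)=0$. Thus the class of $\Omega=R_{\fs(\tau)+\fu}(X/X_2)$ is the part of $E$ in this degree. Define $\Omega'$ from $X'$ in the same way. By \eqref{eq:isos}, $\Omega$ and $\Omega'$ are non-zero quotients of $M_\fu(\pi^\circ)$, and $[\Omega]=[\Omega']$.

\medskip\noindent{\bf Step 3: The map $M_\fu(\pi^\circ)\to\Omega\oplus\Omega'$ is surjective.}
Let $\omega$ be the quotient of $M_\fu(\pi^\circ)$ by the sum of the two kernels. We must show that $\omega=0$.

Let $[\kappa]\le\fu$. Since $R_{\fs(\tau)+\fu-[\kappa]}(X/X_2)=0$, naturality of $\iota$ shows that $O_\kappa(X)$ maps to zero in $r_\kappa\Omega$. By Proposition \ref{prop:compare}, it corresponds to $h\cdot O_\kappa(\pi^\circ)$. Here $h$ is a regular function on $[\kappa]$ whose zeros are among the $\kappa(\Delta)$, for $\St(\Delta)$ a Steinberg factor of $X$. Similarly $h'\cdot O_\kappa(\pi^\circ)$ maps to zero in $r_\kappa\Omega'$. The functions $h$ and $h'$ have no common zero, because $L_1\ne L_2$ and $B\setminus B'$ is disjoint from $B'\setminus B$. Hence $O_\kappa(\pi^\circ)$ maps to zero in $r_\kappa\omega$.

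By Lemma \ref{lem:cell}(2), $\omega$ is a quotient of $(\pi^\circ)^{[i]}$, where $i$ is the level of $\pi^\circ$ minus $n(\fu)$. The construction is compatible with $\theta$, which exchanges beginnings and ends. By Lemma \ref{lem:slice}(3), the same argument shows that $\omega$ is a quotient of ${}^{[i]}\pi^\circ$. As $\fu\ne0$, Theorem \ref{thm:chan}(2) gives $\omega=0$.

\medskip\noindent{\bf Step 4: Multiplicity one.}
By Step 3 and Lemma \ref{lem:word}, $\dim\Hom(M_\fu(\pi^\circ),\lambda^\vee)\ge2$ for some standard module $\lambda$. Take $\kappa_0$ and $\kappa$ as in Lemma \ref{lem:slice}(2). The restriction of the irreducible representation $\pi^\circ\times\kappa_0$ then has two independent maps to $\lambda^\vee\times\kappa$, which is the dual of a standard module. This contradicts Theorem \ref{thm:chan}(3). \qed

\section{Rigidity}\label{s:rigid}

We prove Theorem \ref{thm:rigid}. Let $d$ be the level of $\pi$. The non-zero components of $\pi|_{G_n}$ correspond to the $\ft$ with $n(\ft)=d-1$. Call a string of length $l$ on the line of $\rho$ \emph{large} if $(l+1)n(\rho)\ge d$. Equivalently, it is $\ft$-long for all these $\ft$.

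\subsection{Sufficiency}
Relatively projective representations are generic and have only large strings. So Theorem \ref{thm:block} applies in case (1).

In case (2), $\sigma(\pi_1)\times\delta$ is irreducible. Otherwise $\pi_1$ would have a segment of length one on the line of $\delta$. The bound on its level would give $\pi_1=\sigma(\pi_1)$, and $\pi$ would be reducible. Thus $\sigma(\pi)=\sigma(\pi_1)\times\delta$, and likewise $\sigma(\pi')=\sigma(\pi_1)\times\delta'$. The strings of $\delta$ and $\delta'$ are large. So the three conditions of Theorem \ref{thm:block} hold for every $\ft$.

\subsection{Necessity}
Suppose the restrictions are isomorphic. By Theorem \ref{thm:block}, $\pi$ and $\pi'$ have the same $\fm_0$, the same level, and the same strings apart from the large ones. As they are not isomorphic, both have a large string.

Suppose one of them has two large strings, with lengths $l_1,l_2$ and cuspidal degrees $e_1,e_2$. Then $l_1e_1+l_2e_2\le d\le(l_i+1)e_i$ for $i=1,2$. So $l_1=l_2=1$, $e_1=e_2$ and $d=e_1+e_2$, and that representation is relatively projective. The other one is then generic with only large strings. It is therefore relatively projective as well.

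Otherwise each has exactly one large string, with Steinberg representations $\delta=\St([a,b]_\rho)$ and $\delta'$. Deleting its elements from the Zelevinsky multisegment gives the same irreducible $\pi_1$ in both cases. The level of $\pi_1$ is at most $\min(e(\delta),e(\delta'))$, and $\pi,\pi'$ are constituents of $\pi_1\times\delta$ and $\pi_1\times\delta'$. It remains to see that these products are irreducible.

Suppose, say, that $\pi_1\times\delta$ is reducible. Then $\pi_1$ has a segment on the line of $\delta$, and the level bound gives $\pi_1=\langle[p,q]_\rho\rangle$. Here $q>p$, since the strings of $\pi$ are unlinked. By Lemma \ref{lem:known}(3), $a=q+1$ or $b=p-1$. The support is multiplicity free, so the product has length two \cite[\S2]{Ze80}. Its other constituent is, respectively,
\[
\langle[p,q+1],[q+2],\dots,[b]\rangle\quad\text{or}\quad\langle[a],\dots,[p-2],[p-1,q]\rangle .
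\]
Compute $D_{[\rho]}(\pi)$ modulo the span of the quadratic monomials $z_{[p+\frac12,q-\frac12]}z_\kappa$. The result is
\[
0\quad\text{if } a=q+1,\qquad z_{[p+\frac12,q+\frac12]}-z_{[p-\frac12,q-\frac12]}\quad\text{if } b=p-1 .
\]
The same computation applies to $\pi'$ if $\pi_1\times\delta'$ is reducible. If $\pi_1\times\delta'$ is irreducible, the result for $\pi'$ is $z_{[p+\frac12,q+\frac12]}$.

Since $d\ge2n(\rho)$, we may take $\ft\ge[\rho]$. Condition (3) of Theorem \ref{thm:block} then shows that the results for $\pi$ and $\pi'$ agree. The three possible values are distinct. So the segments of $\delta$ and $\delta'$ are adjacent to $[p,q]$ on the same side. They have the same length, and hence $\pi\cong\pi'$. This is a contradiction. \qed

\section{Projective dimension}\label{s:pd}

\subsection{Reduction to the center}
Let $M$ be finitely generated of class $\fs$. Write $p_\xi(M)$ for the projective dimension of $M_\xi$ over $(\fZ_\fs)_\xi$, with value $-\infty$ if $M_\xi=0$.

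\begin{lemma}\label{lem:pd}
\begin{enumerate}
\item $\pd M=\max_\xi p_\xi(M)$.
\item For irreducible $\omega$, we have $p_{\cs(\omega)+\xi}(\omega\times M)=|\fs(\omega)|+p_\xi(M)$. At all other points $\omega\times M$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Projective $\mathcal H_\fs$-modules are projective over $\fZ_\fs$. By passing to a syzygy, it suffices to prove the converse. Let $M$ be projective over $\fZ_\fs$. Dividing $M_\xi\neq0$ by a regular system of parameters raises its projective dimension over $(\mathcal H_\fs)_\xi$ by $|\fs|$. The result is at most $|\fs|$, so $M_\xi$ is projective.

(2) Over the center of the Levi subgroup, $(\omega\times M)^K$ is a sum of copies of $\omega^{K_1}\otimes M^{K_2}$. This has the same depth as $M$. Depth is preserved by finite maps, so the Auslander--Buchsbaum formula gives the result.
\end{proof}

\subsection{A resolution}

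\begin{lemma}\label{lem:ladder}
Let $c<a_1<\dots<a_r$ and $b_0<\dots<b_r$ be integers with $c\le b_0$ and $a_i\le b_{i-1}+1$. Let $\fn_j$ be the ladder with beginnings $a_1,\dots,a_r$ and ends $b_i$ $(i\ne j)$, empty segments being dropped. Put $L_j=\St(\fn_j+[c,b_j])$ and $L_{r+1}=0$. For $0\le j\le r$ there is an exact sequence
\[
0\to L_{j+1}\to\St(\fn_j)\times\St[c,b_j]\to L_j\to0 .
\]
Moreover $\St(\fn_r)\times\St[c,b_j]$ is irreducible for every $j$.
\end{lemma}

\begin{proof}
Put $a_0=c$. Index the Verma modules of $\mathfrak{gl}_{r+1}$ by their shifted highest weights $y\in\mathbb Z^{r+1}$, with increasing $y$ dominant. Use the conventions $\St[a,a-1]=1$ and $\St[a,b]=0$ for $b<a-1$. We use the Arakawa--Suzuki functor \cite{AS98}, \cite[Theorems 3.2.1, 3.2.2]{Su98}, transferred to $p$-adic groups as in \cite{BC15}. On Grothendieck groups it sends the Verma module of $y$ to $\prod_i\St[a_i,y_i]$. Since the $a_i$ are distinct, it sends the simple quotient to $\St(\{[a_i,y_i]\})$ when this product is non-zero, and to zero otherwise.

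By the Weyl character formula, a product $\St(\fn_j)\times\St[c,b_i]$ is the image of a generalized Verma module for $\mathfrak{gl}_1\oplus\mathfrak{gl}_r$. The structure of these modules is classical. For singular infinitesimal character they are simple. For regular integral infinitesimal character there are $r+1$ of them, forming the Bernstein--Gelfand--Gelfand--Lepowsky resolution. Each has as constituents its own simple quotient and that of the next one, and the last is simple. This gives all the assertions in $\mathcal R$. Finally, $\St(\fn_j)\times\St[c,b_j]$ is a quotient of a standard module, so its only irreducible quotient is $L_j$.
\end{proof}

\begin{proposition}\label{prop:res}
Let $u=\Sp([a,b]_\rho,m)$ and $l=b-a+1$. Put
\[
(e_i,k_i)=\begin{cases}(b+m-1-i,\ i)&0\le i<m,\\ (a+m-2-i,\ l+i)&i\ge m.\end{cases}
\]
Given $J$, for $c\ll0\ll c'$ there is an exact sequence
\[
0\to u\times\St[c,c']\to C^0\to C^1\to\dots\to C^J,\qquad C^i=X_i\times\St[c,e_i].
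\]
Here $X_i$ is given by a ladder with consecutive beginnings and largest end $c'$, and $\fs(X_i^{[-]})=(l(m-1)+k_i)[\rho]$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:ladder} with beginnings $a,\dots,a+m-1$ and ends $b,\dots,b+m-1,c'$. Put $X_i=\St(\fn_{m-1-i})$ for $i<m$. Splicing the sequences gives
\[
0\to u\times\St[c,c']\to C^0\to\dots\to C^{m-1}\to W_0\to0,
\]
where $W_0=\St(\{[c,b],[a,b+1],\dots,[a+m-2,b+m-1],[a+m-1,c']\})$.

For $j\ge0$, let $\mathfrak p_j$ consist of the $j$ segments $[a-1-j],\dots,[a-2]$ of length one, together with
\[
[a-1,b],\ [a,b+1],\ \dots,\ [a+m-2,b+m-1],\ [a+m-1,c'].
\]
Put $X_{m+j}=\St(\mathfrak p_j)$ and $W_{j+1}=\St(\mathfrak p_j+[c,a-2-j])$. Apply Lemma \ref{lem:ladder} with $\fn_0=\mathfrak p_j$ and $b_0=a-2-j$. It gives $0\to W_j\to C^{m+j}\to W_{j+1}\to0$, and we splice these sequences on.

By Lemma \ref{lem:known}(4), $X_i^{[-]}$ is obtained by deleting the segment ending at $c'$ and twisting by $\nu^{1/2}$. This gives its inertial class.
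\end{proof}

Let $\pi=u\times\pi_1$ be a product of Speh representations, and let $\fs=\fs(\pi^{[-]})+\ft$. Fix a point $\xi$ of type $\fs$. Choose $J$ large, and then $c$ and $c'$. By Lemma \ref{lem:tail}(1), we get an exact sequence
\begin{equation}\label{eq:res}
0\to R(\pi)_\xi\to R(C^0\times\pi_1)_\xi\to R(C^1\times\pi_1)_\xi\to\cdots .
\end{equation}
By \eqref{eq:supp}, the $i$-th term is zero if $k_i>\ft(\rho)$. If $\St[c,e_i]$ commutes with each factor of $\pi_1$, then both parts of Lemma \ref{lem:tail} give
\begin{equation}\label{eq:term}
R(C^i\times\pi_1)_\xi\cong R(X_i\times\pi_1\times\St[c,e_i])_\xi\cong(X_i^{[-]}\times R(\pi_1))_\xi .
\end{equation}
The representation $\St[c,e]$ commutes with $\Sp([a',b'],m')$ in the following cases. If they lie on different lines, or if $e\le a'-2$, no segments are linked. If $e\ge b'$, the last assertion of Lemma \ref{lem:ladder} applies.

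\subsection{Proof of Theorem \ref{thm:pd}: the upper bound}
We prove the bound for $R_\fs(\pi)$ with $\fs$ of any degree, by induction on $r$. For $r=0$ we have $R_\fs(\pi)=\Pi_\fs$, which is projective.

As $\pi$ is irreducible, we may reorder its factors. Choose the first factor $u=\Sp([a,b]_\rho,m)$ among those on one line, as follows.
\begin{itemize}
\item In case (a), all $m_i=1$. Take $a$ minimal, and then $b$ maximal. Every other segment $[a',b']$ on the line is contained in $[a,b]$ or has $a'\ge b+2$.
\item In case (b), take the largest segment on the line.
\item In case (c), take $b$ maximal. Here the terms of \eqref{eq:res} with $i\ge m$ vanish, since $l+m>\ft(\rho)$.
\end{itemize}
In each case \eqref{eq:term} holds for all non-zero terms. The hypothesis passes to $\pi_1$ and every $\ft'\le\ft$. Put $q=\sum_jl_j(m_j-1)$. By \eqref{eq:res}, Lemma \ref{lem:pd} and induction,
\[
p_\xi(R(\pi))\le\max_{i\,:\,k_i\le\ft(\rho)}\big(q+k_i-i+k(\pi_1,\ft-k_i[\rho])\big).
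\]
For $i<m$ the term is at most $q+k(\pi_1,\ft)$. For $i\ge m$ it is at most $q+l+k(\pi_1,\ft-(l+m)[\rho])$. Both are at most $q+k(\pi,\ft)$.

\subsection{Proof of Theorem \ref{thm:pd}: the lower bound}
Write $u_j=\Sp(\Delta_j,m_j)$, and let $S\subset\{1,\dots,r\}$. For $j\notin S$, put $\xi_j=\cs(u_j^{[-]})$. For $j\in S$, put $\xi_j=\cs(X_{m_j}^{[-]})$, using the resolution of $u_j$. Let $\xi=\xi_0+\xi_1+\dots+\xi_r$ for some cuspidal support $\xi_0$.

\medskip\noindent{\it Claim.} Suppose the lines of the $\nu^{1/2}u_j$ are distinct and do not meet $\xi_0$. Then $p_\xi(R(\pi))=q+\sum_{j\in S}l_j$.

\medskip\noindent{\it Proof of the claim.} We use induction on $r$, the case $r=0$ being clear. Write $\pi=u\times\pi_1$ with $u=u_1$, and let $p'$ be the claimed value for $\pi_1$.

If $1\notin S$, then Lemma \ref{lem:tail}(1) applies to $X=u$. It gives $p_\xi(R(\pi))=l(m-1)+p'$.

If $1\in S$, then \eqref{eq:term} holds for all $i$. The terms with $i>m$ vanish, because $\xi$ has too few elements on the line of $\nu^{1/2}u$. For $i\le m$ we apply the induction hypothesis, moving the unused part of $\xi_1$ into $\xi_0$. The $i$-th term is zero or has projective dimension $l(m-1)+k_i+p'$, and the $m$-th term is not zero. In a short exact sequence $0\to A\to B\to C\to0$ with $p_\xi(B)<p_\xi(C)$ and $p_\xi(C)>0$, one has $p_\xi(A)=p_\xi(C)-1$. Since $k_m-m=l>0$ and $k_i-i=0$ for $i<m$, we can apply this $m$ times. We get $p_\xi(R(\pi))=l(m-1)+l+p'$, which proves the claim.

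\medskip
Now let $S$ attain the maximum defining $k(\pi,\ft)$, and choose $\xi_0$ so that $\xi$ has type $\fs$. Let $T$ be the torus of $r$-tuples $\chi$ of unramified characters of $F^\times$. Put
\[
\pi_\chi=\chi_1u_1\times\dots\times\chi_ru_r,\qquad\xi(\chi)=\xi_0+\sum_j\chi_j\xi_j .
\]
Apply $R_\fs$ to the universal family of the $\pi_\chi$. The functors involved are exact and commute with direct sums. So the result is flat over $\mathbb C[T]$, with fibers $R_\fs(\pi_\chi)$. By \eqref{eq:bz} it is finite over $\fZ_\fs\otimes\mathbb C[T]$.

Resolve it by finite free modules, and pull the resolution back along $\chi\mapsto(\xi(\chi),\chi)$. This gives a complex of finite free $\mathbb C[T]$-modules whose fiber at $\chi$ computes
\[
\mathrm{Tor}^{\fZ_\fs}_*(R_\fs(\pi_\chi),\mathbb C_{\xi(\chi)}).
\]
By the claim, its homology in degree $q+k(\pi,\ft)$ is non-zero for a Zariski dense set of $\chi$. By upper semicontinuity it is non-zero at $\chi=1$. Lemma \ref{lem:pd}(1) completes the proof. \qed

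\begin{proof}[Proof of Corollary \ref{cor:proj}]
If $\pi$ is not generic, then $\pi_\fs$ is a torsion $\fZ_\fs$-module by Lemma \ref{lem:lattice}(2), so it is not projective. If $\pi$ is generic, Theorem \ref{thm:pd} gives $\pd\pi_\fs=k(\pi,\fs)$. This is zero exactly when there is no $\fs$-short string.
\end{proof}

\end{document}
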